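\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Ld}{\mathrm{L}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\Ll}{\mathrm{L}_{\mathrm{loc}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\title{A short proof of the decay of small data solutions to the Vlasov-Navier-Stokes system on the whole space}
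\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Han-Kwan's theorem on the polynomial decay of the energy for the Vlasov-Navier-Stokes system on $\R^3\times\R^3$. It rests on two cancellations. (1) The Brinkman force drops out of the equation for the total momentum, so that a single Fourier splitting gives the optimal rate when the kinetic density is bounded. (2) The fluid being incompressible, the compression of the particles is quadratic in $\na u$, so that the density is bounded as soon as $\|\na u\|_{\Ld^\infty}$ is small in $\Ld^1+\Ld^2$ in time. This last property needs no decay estimate and follows from the usual $\Hs^1$ bound. The proof also identifies the exact low frequency condition on the initial velocity, which the original statement leaves implicit.
\end{abstract}

\section{Introduction}

We are concerned with the Vlasov-Navier-Stokes system
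\begin{align}
\label{eq:vlasov}\pa_t f+v\cdot\na_x f+\dv_v[f(u-v)]&=0,\\
\label{eq:ns}\pa_t u+u\cdot\na u-\Delta u+\na p&=F:=j_f-\rho_f u,\qquad \dv u=0,
\end{align}
where $(x,v)\in\R^3\times\R^3$, $\rho_f:=\int f\,\dd v$ and $j_f:=\int vf\,\dd v$. Here $f$ is the distribution function of a cloud of particles and $u$ is the velocity of the fluid that carries them. The source $F$ is called the Brinkman force. The \emph{energy} and the \emph{dissipation} are
\[
\E(t):=\frac12\int|u|^2\,\dd x+\frac12\iint f|v|^2\,\dd v\,\dd x,\qquad
\D(t):=\int|\na u|^2\,\dd x+\iint f|v-u|^2\,\dd v\,\dd x,
\]
and we abbreviate $\E_0:=\E(0)$. For $g=g(x,v)\geq0$, let
\[
m_kg:=\int|v|^kg\,\dd v,\qquad M_kg:=\int m_kg\,\dd x,\qquad N_q(g):=\sup_{x,v}\,(1+|v|^q)g(x,v).
\]
Our notion of solution is the one used in \cite{HK}. For the existence of such solutions, see \cite{BDGM} and \cite[Appendix A]{HM3}.

\begin{defi}
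A pair $(u_0,f_0)$ is \emph{admissible} if $u_0\in\Ld^2(\R^3)$, $\dv u_0=0$, $0\leq f_0\in\Ld^\infty(\R^3\times\R^3)$, $M_0f_0=1$ and $M_2f_0<+\infty$.
\end{defi}

\begin{defi}
A \emph{global weak solution} with admissible data $(u_0,f_0)$ is a pair $(u,f)$ with the following properties. The function $0\leq f\in\Ll^\infty(\R_+;\Ld^1\cap\Ld^\infty)$ is a renormalized solution of \eqref{eq:vlasov} of mass $1$, starting from $f_0$. The field $u\in\Ll^\infty(\R_+;\Ld^2)\cap\Ll^2(\R_+;\Hs^1)$ is a Leray solution of \eqref{eq:ns} with force $F\in\Ll^2(\R_+;\Hs^{-1})$, starting from $u_0$. Lastly, for $s=0$ and for almost every $s>0$,
\begin{equation}\label{eq:nrj}
\E(t)+\int_s^t\D(\sigma)\,\dd\sigma\leq\E(s),\qquad\forall t\geq s.
\end{equation}
\end{defi}

\subsection{Earlier results}

On the torus, Choi and Kwon \cite{CK} showed that a uniform bound on $\rho_f$ forces exponential relaxation. Han-Kwan, Moussa and Moyano \cite{HKMM} then established this bound near equilibrium. They used a change of variables in velocity in the spirit of \cite{BD}, which is available when
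\begin{equation}\label{eq:L1Lip}
\int_0^{+\infty}\|\na u\|_{\Ld^\infty}\,\dd t\ll1.
\end{equation}
On the whole space, Han-Kwan \cite{HK} proved that $\E(t)=O(t^{-\alpha})$ for all $\alpha<3/2$ when the data are small. Most of the work goes into \eqref{eq:L1Lip}, which now requires a fast enough polynomial decay of the derivatives of $u$. That decay is obtained from an iterated Fourier splitting, identities for the higher dissipations $\iint f|v-u|^p$, and time-weighted maximal regularity in $\Ld^2$ and in $\Ld^p$.

The closest later work is that of Danchin \cite{Dan}, who reached the rate $t^{-3/2}$ for $u_0\in\Ld^1\cap\Hs^{1/2}$. His route to \eqref{eq:L1Lip} goes through three levels of energy functionals (building on \cite{LSZ}), the equation for $\pa_tu$, the propagation of negative Besov norms and Nash's method. A streamlined version for the monokinetic system is given in \cite{Dan2}, and rougher data are treated in \cite{HM3b} on the basis of \cite{Dan}. In all of these whole space results, time decay is needed to bound the density, and the density bound is needed to prove time decay. We shall see that the first of these two dependencies can be removed.

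\subsection{Main result}

The low frequencies of $u_0$ are measured by
\[
K_\alpha(u_0):=\sup_{0<r\leq1}\,r^{-2\alpha}\int_{|\xi|\leq r}|\widehat{u_0}(\xi)|^2\,\dd\xi\in[0,+\infty].
\]
Note that $K_{3/2}(u_0)\lesssim\|u_0\|_{\Ld^1}^2$. More generally, $K_\alpha(u_0)$ is finite whenever $\|e^{t\Delta}u_0\|_{\Ld^2}^2=O(t^{-\alpha})$, as one sees by taking $t=r^{-2}$.

\begin{thm}\label{thm}
For each $q>4$ there are constants $C,m\geq1$ with the following property. Let $(u_0,f_0)$ be admissible, with $M_\kappa f_0<+\infty$ for some $\kappa>3$, and suppose that
\begin{equation}\label{eq:small}
N:=1+\|u_0\|_{\Hs^1}+N_q(f_0)<+\infty,\qquad CN^m\,\E_0\leq1.
\end{equation}
Then every global weak solution with these data satisfies
\begin{equation}\label{eq:mainrho}
\|\rho_f\|_{\Ld^\infty(\R_+\times\R^3)}\leq2\|f_0\|_{\Ld^1_v\Ld^\infty_x},
\end{equation}
and, for all $\alpha\in(0,3/2]$,
\begin{equation}\label{eq:maindecay}
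C^{-1}\big(\E_0+K_\alpha(u_0)\big)\leq\sup_{t\geq0}\,(1+t)^\alpha\E(t)\leq C\big(1+\|f_0\|_{\Ld^1_v\Ld^\infty_x}\big)\big(\E_0+K_\alpha(u_0)\big).
\end{equation}
\end{thm}

The main theorem of \cite{HK} follows, with $\delta=1$ and with any $p_0$ in the notation of that paper.

\begin{coro}\label{coro}
There are universal constants $C,m$ such that the following holds with $\Psi(s):=Cs^m$. Let $p>3$, $\kappa>3$, $q>p+3$, and let $(u_0,f_0)$ be admissible, with $u_0\in\Hs^1\cap B^{2-2/p}_{p,p}$, $M_\kappa f_0+N_q(f_0)<+\infty$ and
\begin{equation}\label{eq:HK}
\Psi\big(\|u_0\|_{\Hs^1\cap B^{2-2/p}_{p,p}}+M_\kappa f_0+N_q(f_0)+1\big)\,\E_0\leq1,\qquad\|f_0\|_{\Ld^1_v\Ld^\infty_x}\leq1.
\end{equation}
Assume that $K:=K_{3/2}(u_0)$ is finite, as is the case if $u_0\in\Ld^1$. Then for every global weak solution and every $\alpha\in(0,3/2)$,
\[
\E(t)\leq\frac{\varphi_\alpha(\E_0)}{(1+t)^\alpha}\quad\text{for all }t\geq0,\qquad\text{where }\ \varphi_\alpha(s):=C\,s^{1-2\alpha/3}(s+K)^{2\alpha/3}.
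\]
\end{coro}

\begin{proof}
Since $N_5(f_0)\leq2N_q(f_0)$, Theorem~\ref{thm} applies with the exponent $5$ and gives $\E(t)\lesssim(\E_0+K)(1+t)^{-3/2}$. Take a weighted geometric mean of this bound and of $\E(t)\leq\E_0$.
\end{proof}

\begin{rem}\label{rem:low}
No low frequency condition is printed in \cite[Theorem 1.1]{HK} (we refer to the version of June 2020). However, Section 2 of that paper uses $\|e^{t\Delta}u_0\|_{\Ld^2}=O(t^{-3/4})$, which gives $K<+\infty$. Such a condition cannot be omitted: by \eqref{eq:maindecay}, the rate $t^{-\alpha}$ holds if and only if $K_\alpha(u_0)<+\infty$. For an explicit example, take $0\leq\chi\in\mathscr C_c^\infty(\R^3)$ of integral $1$ and set
\[
f_0(x,v)=\chi(\mu x)\chi(v/\mu),\qquad
\widehat{u_0}(\xi)=\mu\,\frac{i\,\xi\times e_3}{|\xi|^{5/2}\log|\xi|}\,\mathbf 1_{|\xi|\leq1/2}.
\]
As $\mu\to0$, all Sobolev norms of $u_0$ tend to $0$, and so do $\E_0$ and $\|f_0\|_{\Ld^1_v\Ld^\infty_x}$, while $M_\kappa f_0$ and $N_q(f_0)$ stay bounded. For small $\mu$, these data thus satisfy \eqref{eq:small} and the printed hypotheses of \cite{HK}, whatever $\Psi$ and $\delta$ are. Yet $\int_{|\xi|\leq r}|\widehat{u_0}|^2=c\mu^2/|\log r|$ for $r\leq1/2$, so the energy decays at no polynomial rate.
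\end{rem}

\begin{rem}
Compared with \cite{HK}, Theorem~\ref{thm} needs neither Besov regularity of $u_0$ nor smallness of $\|f_0\|_{\Ld^1_v\Ld^\infty_x}$, and it includes $\alpha=3/2$. Unlike in \cite{Dan}, the smallness condition and the bound \eqref{eq:mainrho} involve no low frequency norm of $u_0$. Whether such a norm can be avoided is asked in \cite[Section 1]{Dan}. On the other hand, we do not recover the results of \cite{Dan} on $\Hs^{1/2}$ data or on the decay of $\D$.
\end{rem}

Let us explain the two ideas of the proof.

The first one concerns the decay, the density being bounded. We use the Fourier splitting method of Schonbek \cite{Sch} and Wiegner \cite{Wie}, as in \cite{HK}, but we estimate the low frequencies of the total momentum $u+j_f$ instead of those of $u$. The Brinkman force is absent from its equation, and no iteration on the rate is required. Conservation of momentum is of course classical, and it underlies the modulated energy of \cite{CK}. For the Navier-Stokes equations alone, the equivalence with the decay of the heat flow is known, see \cite{Wie,Ska}.

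The second and main idea replaces \eqref{eq:L1Lip} by a weaker condition. We group the particles according to their initial velocity, as in the multiphasic formulation \cite{BEHK,Lem}. The velocity gradient $A$ of each group obeys the Riccati equation $\dot A+A+A^2=\na u$. Bounding the norm of $A$ in $\Ld^1$ in time, as in \cite{Dan2}, leads back to \eqref{eq:L1Lip}. But the density only sees $\tr A$, and $\tr\na u=0$. Consequently, square integrability of $\|\na u\|_{\Ld^\infty}$ is enough, and this is the time integrability that the dissipation provides. The quadratic nature of the compression is familiar in the physics of inertial particles, where it goes back to Robinson \cite{Rob} and Maxey \cite{Max}; see \cite{FFS} for the Riccati equation. We have not seen it used in the present problem.

\subsection{Notations and classical tools}

We write $\|\cdot\|_r$ for the norm of $\Ld^r(\R^3)$ and $\Ld^a_T\Ld^r$ for $\Ld^a(0,T;\Ld^r(\R^3))$. The Fourier transform is unitary, so that $|\widehat g|\leq\|g\|_1$. The Leray projector is $\PP$, with symbol $P(\xi)$. Unless otherwise stated, $\lesssim$ hides a universal constant. Besides standard inequalities and Hadamard's global inverse function theorem, we use three classical facts.

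\medskip\noindent\emph{Characteristics.} The field $b=(v,u-v)$ belongs to $\Ll^1(\R_+;\mathrm W^{1,1}_{\rm loc})$ and has divergence $-3$. It also satisfies the growth condition $b/(1+|x|+|v|)\in\Ll^1(\R_+;\Ld^1+\Ld^\infty)$, because $\iint_{|v|<|u|}|u|/(1+|v|)\,\dd v\,\dd x\lesssim\|u\|_3^3\in\Ll^1(\R_+)$. By DiPerna and Lions \cite{DPL}, it has a flow $(\X,\V)(t,x,v)$, which solves for almost every $(x,v)$
\begin{equation}\label{eq:char}
\dot\X=\V,\qquad\dot\V=u(t,\X)-\V,\qquad(\X,\V)|_{t=0}=(x,v).
\end{equation}
This flow maps the Lebesgue measure to $e^{3t}$ times itself, and $f(t,\X,\V)=e^{3t}f_0(x,v)$. In particular, for $\phi\geq0$,
\begin{equation}\label{eq:push}
\iint\phi\,f(t)\,\dd v\,\dd x=\iint\phi(\X(t),\V(t))\,f_0\,\dd v\,\dd x.
\end{equation}

\noindent\emph{Heat kernel bounds.} For $1<a<+\infty$, $a\leq r\leq+\infty$ and $k\in\{0,1\}$,
\begin{equation}\label{eq:heat}
\|\na^ke^{t\Delta}\PP g\|_r\leq C_{a,r}\,t^{-\frac k2-\frac32(\frac1a-\frac1r)}\|g\|_a.
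\end{equation}

\noindent\emph{Local strong solutions and weak-strong uniqueness} (\cite{Ler,Ser}, see also \cite[Chapters 7 and 12]{LR}).

\begin{thm}\label{thm:leray}
Let $u$ be a Leray solution of the Navier-Stokes equations on $\R_+\times\R^3$, with initial value in $\Hs^1$ and a given force in $\Ll^2(\R_+;\Ld^2)$. There is $T^\star\in(0,+\infty]$ such that $u\in\mathscr C([0,T];\Hs^1)\cap\Ld^2(0,T;\Hs^2)$ for all $T<T^\star$. If $T^\star<+\infty$, then $\|\na u(t)\|_2$ is unbounded on $[0,T^\star)$.
\end{thm}

Section~\ref{sec2} derives the decay from a bound on the density. Section~\ref{sec3} collects the qualitative regularity needed to run a bootstrap on a weak solution. The compression estimate is proved in Section~\ref{sec4}, and the bootstrap is carried out in Section~\ref{sec5}.

\section{Conditional decay of the energy}\label{sec2}

This section is devoted to the following statement.

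\begin{thm}\label{thm:cond}
There is a universal constant $C_0$ with the following property. Let $(u,f)$ be a global weak solution such that $\rho_f\leq R$ on $\R_+\times\R^3$, where $R\geq1$ and $C_0R\,\E_0\leq1$. Then for all $\alpha\in(0,3/2]$,
\[
\E_0+K_\alpha(u_0)\lesssim\sup_{t\geq0}\,(1+t)^\alpha\E(t)\lesssim R\,\big(\E_0+K_\alpha(u_0)\big).
\]
\end{thm}

Fix $\alpha\in(0,3/2]$ and set $S(t):=\sup_{0\leq s\leq t}(1+s)^\alpha\E(s)$, which is finite since $\E\leq\E_0$. We first compare the low frequencies of $u$ with those of the heat flow.

\begin{lem}\label{lem:low}
For every global weak solution, all $t\geq0$ and all $r>0$,
\begin{equation}\label{eq:low}
\int_{|\xi|\leq r}\big|\widehat u(t,\xi)-e^{-t|\xi|^2}\widehat{u_0}(\xi)\big|^2\,\dd\xi\lesssim\E_0\,r^3+\E_0\,S(t)\,r^5(1+t)^{5/2-\alpha}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Pi:=\int v\otimes v\,f\,\dd v$ and $\Sigma:=u\otimes u+\Pi$. As the mass equals $1$,
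\[
\|j_f\|_1\leq\sqrt{2\E_0},\qquad\|\Sigma\|_1\leq2\E,\qquad\|F\|_1\leq\iint f|v-u|\,\dd v\,\dd x\leq\D^{1/2}.
\]
These bounds allow us to differentiate $\iint\V e^{-i\xi\cdot\X}f_0\,\dd v\,\dd x$ in time. By \eqref{eq:char} and \eqref{eq:push}, this gives $\pa_t\widehat{j_f}=-\widehat F-i\widehat\Pi\xi$. On the other hand, \eqref{eq:ns} reads $\pa_t\widehat u+|\xi|^2\widehat u=P(\widehat F-i\,\widehat{u\otimes u}\,\xi)$. The force therefore cancels in the equation for $z:=\widehat u+P\widehat{j_f}$:
\[
\pa_tz+|\xi|^2z=|\xi|^2P\widehat{j_f}-iP\widehat\Sigma\xi.
\]
We integrate this equation and use $e^{-t|\xi|^2}+\int_0^t|\xi|^2e^{-(t-s)|\xi|^2}\dd s=1$, to find
\[
\big|\widehat u(t,\xi)-e^{-t|\xi|^2}\widehat{u_0}(\xi)\big|\leq2\sqrt{2\E_0}+2|\xi|\,I(t),\qquad I(t):=\int_0^t\E(s)\,\dd s.
\]
Now $I(t)\leq\E_0t$, and also
\[
I(t)\leq S(t)(1+t)^{3/2-\alpha}\int_0^t(1+s)^{-3/2}\,\dd s\leq2S(t)(1+t)^{3/2-\alpha}.
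\]
Multiplying these two bounds yields $I(t)^2\leq2\E_0S(t)(1+t)^{5/2-\alpha}$, and \eqref{eq:low} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Since $\|\rho_f\|_{3/2}\leq R^{1/3}$, the Sobolev inequality shows that the dissipation controls the energy of the particles:
\[
\frac12M_2f\leq\iint f|v-u|^2\,\dd v\,\dd x+\|\rho_f\|_{3/2}\|u\|_6^2\lesssim R^{1/3}\D.
\]
By Plancherel's formula, there is thus a number $t_0$ with $1\leq t_0\lesssim R^{1/3}$ such that
\begin{equation}\label{eq:split}
2\E(s)\leq\frac{t_0}{r^2}\,\D(s)+\int_{|\xi|\leq r}|\widehat u(s,\xi)|^2\,\dd\xi,\qquad0<r\leq1.
\end{equation}
Multiply \eqref{eq:nrj} by $2(t_0+s)$, integrate over $s\in(0,t)$, and add $t_0^2$ times \eqref{eq:nrj} at $s=0$. The result is
\[
(t_0+t)^2\E(t)+\int_0^t(t_0+s)^2\D(s)\,\dd s\leq t_0^2\E_0+\int_0^t2(t_0+s)\E(s)\,\dd s.
\]
We insert \eqref{eq:split} with $r(s)^2:=t_0/(t_0+s)$. The dissipation terms cancel, which leaves
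\[
(t_0+t)^2\E(t)\leq t_0^2\E_0+\int_0^t(t_0+s)\int_{|\xi|\leq r(s)}|\widehat u(s,\xi)|^2\,\dd\xi\,\dd s.
\]
By Lemma~\ref{lem:low} and the definition of $K_\alpha=K_\alpha(u_0)$, the inner integral is at most a constant times
\[
t_0^{5/2}\big(K_\alpha+\E_0+\E_0S(t)\big)(t_0+s)^{-\alpha}.
\]
As $2-\alpha\geq1/2$ and $t_0^{5/2}\lesssim R$, we obtain $(t_0+t)^\alpha\E(t)\lesssim R\,(K_\alpha+\E_0+\E_0S(t))$. Since $S$ is nondecreasing, it follows that
\[
S(t)\lesssim R\,\big(K_\alpha+\E_0+\E_0S(t)\big).
\]
If $C_0$ is large enough, the last term is absorbed by the left-hand side. This proves the upper bound.

For the lower bound, let $S_\infty:=\sup_tS(t)$, so that $\E_0\leq\min(1,S_\infty)$. Given $r\in(0,1]$, take $t=r^{-2}-1$ in \eqref{eq:low}. Since $e^{-t|\xi|^2}\geq e^{-1}$ for $|\xi|\leq r$, we get
\[
\int_{|\xi|\leq r}|\widehat{u_0}|^2\,\dd\xi\lesssim\E(t)+\E_0r^3+\E_0S_\infty r^{2\alpha}\lesssim S_\infty r^{2\alpha}.\qedhere
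\]
\end{proof}

\section{Preliminaries on weak solutions}\label{sec3}

From now on, $(u,f)$ is a global weak solution whose data satisfy $u_0\in\Hs^1$ and $M_\kappa f_0+N_q(f_0)<+\infty$, with $\kappa>3$ and $q>4$. No smallness is used in this section.

\subsection{Local in time bounds}

The next proposition is known \cite{HKMM,HK} and will only be used qualitatively. We prove it for completeness. The propagation of moments follows \cite{Ham,BDGM}, and the $\Ld^1_T\Ld^\infty$ bound for the convection term is a classical property of Leray solutions \cite{FGT}.

\begin{propo}\label{propo:local}
For all $T>0$, we have $u\in\Ld^1_T\Ld^\infty$ and $\rho_f,\,m_1f\in\Ld^\infty_T\Ld^\infty$.
\end{propo}

\begin{proof}
We may suppose that $\kappa\leq4$. In this proof, constants may depend on $T$ and on the solution.

\medskip\noindent\emph{Step 1.} We claim that for $2\leq k\leq\kappa$,
\begin{equation}\label{eq:claim}
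u\in\Ld^1_T\Ld^{k+3}\quad\Longrightarrow\quad F\in\Ld^1_T\Ld^{(k+3)/4}.
\end{equation}
Recall that $f$ is bounded on $[0,T]$. If $0\leq g\leq f$ and $0\leq l\leq k$, splitting the integral at $|v|=(m_kg)^{1/(k+3)}$ gives $m_lg\lesssim(m_kg)^{(l+3)/(k+3)}$. Set $Y_n(t):=\iint\min(|v|,n)^kf(t)\,\dd v\,\dd x\leq n^k$. By \eqref{eq:char}, \eqref{eq:push} and H\"older's inequality,
\[
Y_n(t)-M_kf_0\leq k\int_0^t\!\!\int|u|\,m_{k-1}(f\mathbf 1_{|v|<n})\,\dd x\,\dd s\lesssim\int_0^t\|u\|_{k+3}\,Y_n^{\frac{k+2}{k+3}}\,\dd s.
\]
Gronwall's lemma bounds $Y_n$ independently of $n$, so $M_kf$ is bounded on $[0,T]$. Hence $\rho_f\in\Ld^\infty_T\Ld^{(k+3)/3}$ and $m_1f\in\Ld^\infty_T\Ld^{(k+3)/4}$. As $|F|\leq m_1f+\rho_f|u|$, this proves \eqref{eq:claim}.

\medskip\noindent\emph{Step 2.} We have $u\in\Ld^2_T(\Ld^2\cap\Ld^6)$. Thus $u\cdot\na u\in\Ld^1_T\Ld^{5/4}$ by H\"older's inequality, and $F\in\Ld^1_T\Ld^{5/4}$ by \eqref{eq:claim} with $k=2$. Consider Duhamel's formula
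\begin{equation}\label{eq:duhamel}
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}\PP\,(F-u\cdot\na u)(s)\,\dd s.
\end{equation}
By \eqref{eq:heat}, the first term lies in $\Ld^1_T(\Ld^2\cap\Ld^\infty)$. The second one lies in $\Ld^1_T\Ld^{\kappa+3}$, since $\frac32(\frac45-\frac1{\kappa+3})\leq\frac{69}{70}<1$. Applying \eqref{eq:claim} with $k=\kappa$, we obtain $F\in\Ld^1_T\Ld^a$ with $a=(\kappa+3)/4>3/2$.

\medskip\noindent\emph{Step 3.} As $3/(2a)<1$, the contribution of $F$ to \eqref{eq:duhamel} lies in $\Ld^1_T\Ld^\infty$. For the convection term, fix $s$ and define the real function $w$ by $\widehat w=|\widehat u(s)|$. Then
\[
\int_0^{+\infty}\|e^{\tau\Delta}\PP\dv(u\otimes u)(s)\|_\infty\,\dd\tau\lesssim\int\frac{\widehat w*\widehat w}{|\xi|}\,\dd\xi=c\int\frac{w^2}{|x|^2}\,\dd x\lesssim\|\na w\|_2^2=\|\na u(s)\|_2^2,
\]
by Parseval's formula and Hardy's inequality. (Parseval's formula is justified by writing $|\xi|^{-1}$ as a superposition of Gaussians, all integrands being nonnegative.) Integrating in $s$, we conclude that $u\in\Ld^1_T\Ld^\infty$.

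Finally, $|\V(t)|\leq|v|+\|u\|_{\Ld^1_T\Ld^\infty}$ by \eqref{eq:char}. The identity $f(t,\X,\V)=e^{3t}f_0$ then gives $f(t,x,v)\lesssim(1+|v|)^{-q}$ on $[0,T]$. Since $q>4$, both $\rho_f$ and $m_1f$ are bounded.
\end{proof}

\subsection{The Lipschitz norm of the fluid velocity}

By the Cauchy-Schwarz inequality in $v$ and \eqref{eq:nrj},
\begin{equation}\label{eq:F2}
\|F\|_{\Ld^2_T\Ld^2}^2\leq\|\rho_f\|_{\Ld^\infty_T\Ld^\infty}\,\E_0.
\end{equation}
This is finite for all $T$ by Proposition~\ref{propo:local}. Theorem~\ref{thm:leray} therefore applies, and we let $T^\star$ be the time it provides. For $T<T^\star$, set $L(t):=\|\na u(t)\|_\infty$ and
\[
\Lambda(T):=\inf\big\{\|L_1\|_{\Ld^1(0,T)}+\|L_2\|_{\Ld^2(0,T)}\ :\ L_1,L_2\geq0,\ L\leq L_1+L_2\text{ on }(0,T)\big\}.
\]

\begin{lem}\label{lem:lip}
For all $T<T^\star$, we have $u\in\Ld^1(0,T;\mathscr C^1_b)$ and
\begin{equation}\label{eq:lip}
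\Lambda(T)\lesssim\|u_0\|_{\Ld^2\cap\Ld^4}+\|u\|_{\Ld^2_T\Ld^\infty}\|\na u\|_{\Ld^2(0,T;\Hs^1)}+\|F\|_{\Ld^2_T(\Ld^2\cap\Ld^4)}.
\end{equation}
Moreover, $\Lambda$ is continuous on $[0,T^\star)$ and $\Lambda(0)=0$.
\end{lem}

\begin{proof}
By \eqref{eq:heat} with $a=4$ and with $a=2$,
\[
\|\na e^{t\Delta}\PP g\|_\infty\lesssim h(t)\|g\|_{\Ld^2\cap\Ld^4},\qquad h(t):=\min(t^{-7/8},t^{-5/4})\in\Ld^1(\R_+).
\]
Hence \eqref{eq:duhamel} gives, with convolutions taken in time,
\begin{equation}\label{eq:L}
L\lesssim\Big(h\,\|u_0\|_{\Ld^2\cap\Ld^4}+h*\|u\cdot\na u\|_{\Ld^2\cap\Ld^4}\Big)+h*\|F\|_{\Ld^2\cap\Ld^4}.
\end{equation}
We have $\|u\cdot\na u\|_{\Ld^2\cap\Ld^4}\lesssim\|u\|_\infty\|\na u\|_{\Hs^1}$. Estimating the bracket in $\Ld^1(0,T)$ and the last term in $\Ld^2(0,T)$ by Young's inequality, we obtain \eqref{eq:lip}.

For $T<T^\star$, we know that $u\in\Ld^2(0,T;\Hs^2)$, and $F\in\Ld^1_T(\Ld^2\cap\Ld^\infty)$ by \eqref{eq:F2} and Proposition~\ref{propo:local}. So the right-hand side of \eqref{eq:L} belongs to $\Ld^1(0,T)$. For almost every $t$, the gradient of the integral in \eqref{eq:duhamel} then converges absolutely in $\mathscr C_b$, whence $u\in\Ld^1(0,T;\mathscr C^1_b)$. The last assertion follows from $\Lambda(T)\leq\Lambda(T')\leq\Lambda(T)+\int_T^{T'}L\,\dd t$ for $T\leq T'<T^\star$.
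\end{proof}

\section{Quadratic compression of the particles}\label{sec4}

We come to the key lemma. On $[0,T^\star)$, Lemma~\ref{lem:lip} ensures that the characteristics \eqref{eq:char} are given by the Cauchy-Lipschitz theorem and are of class $\mathscr C^1$ in $(x,v)$.

\begin{lem}\label{lem:key}
Let $T<T^\star$ be such that $\Lambda(T)\leq1/5$. For all $t\in[0,T]$ and $v\in\R^3$, the map $x\mapsto\X(t,x,v)$ is a $\mathscr C^1$-diffeomorphism of $\R^3$ whose Jacobian determinant is at least $1/2$.
\end{lem}

\begin{proof}
Set $\ell(t):=\int_0^te^{-(t-s)/2}L(s)\,\dd s$. The function $e^{-t/2}$ has norms $2$, $1$ and $1$ in $\Ld^1$, $\Ld^2$ and $\Ld^\infty(\R_+)$ respectively. By Young's inequality,
\begin{equation}\label{eq:ell}
\|\ell\|_{\Ld^\infty(0,T)}\leq\Lambda(T)\leq\frac15,\qquad\|\ell\|_{\Ld^2(0,T)}\leq2\Lambda(T)\leq\frac25.
\end{equation}
Fix $(x,v)$. Let $J(t)$ be the Jacobian matrix of $\X(t,\cdot,v)$ at $x$, and let $G(t)$ be that of $u(t,\cdot)$ at $\X(t,x,v)$. With $|\cdot|$ denoting the operator norm, we have $|G|\leq L$ and $\tr G=0$. Differentiating \eqref{eq:char} in $x$ gives
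\[
\ddot J+\dot J=GJ,\qquad J(0)=\mathrm{Id},\qquad\dot J(0)=0.
\]
Let $\mathcal I$ be the largest subinterval of $[0,T]$ containing $0$ on which $J$ is invertible and $A:=\dot JJ^{-1}$ satisfies $|A|<1/2$. On $\mathcal I$,
\begin{equation}\label{eq:riccati}
\dot A+A=G-A^2,\qquad A(0)=0.
\end{equation}
Thus $|A(t)|\leq y(t):=\int_0^te^{s-t}(L+\frac12|A|)\,\dd s$. Since $\dot y\leq-\frac12y+L$, we get $|A|\leq\ell\leq1/5$ on $\mathcal I$.

Now take the trace of \eqref{eq:riccati}. The term $G$ disappears, and $\tr A(t)=-\int_0^te^{s-t}\tr(A(s)^2)\,\dd s$. By Liouville's formula and \eqref{eq:ell}, for $t\in\mathcal I$,
\[
\log\det J(t)=\int_0^t\tr A(s)\,\dd s=-\int_0^t(1-e^{s-t})\tr(A(s)^2)\,\dd s\geq-3\int_0^t\ell(s)^2\,\dd s\geq-\frac{12}{25}>-\log2.
\]
We have shown that $|A|\leq1/5$ and $\det J\geq1/2$ on $\mathcal I$. By continuity, $\mathcal I=[0,T]$.

Finally, $|\X(t,x,v)-x|\leq|v|+\|u\|_{\Ld^1_T\Ld^\infty}$ for all $x$. The local diffeomorphism $\X(t,\cdot,v)$ is therefore proper, and it is a global diffeomorphism by Hadamard's theorem.
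\end{proof}

\begin{coro}\label{coro:rho}
Under the assumption of Lemma~\ref{lem:key}, for all $t\in[0,T]$,
\begin{align}
\label{eq:rho}\|\rho_f(t)\|_\infty&\leq2\|f_0\|_{\Ld^1_v\Ld^\infty_x},\\
\label{eq:m1}\|m_1f(t)\|_\infty&\leq2e^{-t}\big\||v|f_0\big\|_{\Ld^1_v\Ld^\infty_x}+2\|f_0\|_{\Ld^1_v\Ld^\infty_x}\int_0^te^{s-t}\|u(s)\|_\infty\,\dd s.
\end{align}
\end{coro}

\begin{proof}
Let $0\leq\phi\in\Ld^1(\R^3)$. By \eqref{eq:push} and the change of variables $x\mapsto\X(t,x,v)$ at fixed $v$,
\[
\int\phi\,\rho_f(t)\,\dd x\leq\int\|f_0(\cdot,v)\|_\infty\int\phi(\X(t,x,v))\,\dd x\,\dd v\leq2\|f_0\|_{\Ld^1_v\Ld^\infty_x}\|\phi\|_1.
\]
This is \eqref{eq:rho}. For \eqref{eq:m1}, repeat the computation with the additional factor $|\V(t,x,v)|$, which is at most $e^{-t}|v|+\int_0^te^{s-t}\|u(s)\|_\infty\,\dd s$ by \eqref{eq:char}.
\end{proof}

\section{The bootstrap}\label{sec5}

We now assume \eqref{eq:small}, with constants to be chosen. The notation $a\lesssim_0b$ means that $a\leq C'N^{m'}b$, where $C'$ and $m'$ depend only on $q$. Any finite number of quantities that are $\lesssim_0\E_0^\theta$, with fixed $\theta>0$, can be made as small as we wish by taking $C$ and $m$ large in \eqref{eq:small}. Note that $\E_0\leq1$, and that $\|(1+|v|)f_0\|_{\Ld^1_v\Ld^\infty_x}\lesssim_01$ because $q>4$.

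\subsection{Uniform estimates}

\begin{propo}\label{propo:boot}
If $C$ and $m$ are large enough, then for all $T<T^\star$,
\[
\Lambda(T)\leq\frac15\quad\Longrightarrow\quad\Lambda(T)\leq\frac1{10}\ \text{ and }\ \|\na u\|_{\Ld^\infty_T\Ld^2}\leq2N.
\]
\end{propo}

\begin{proof}
By \eqref{eq:nrj}, \eqref{eq:F2} and \eqref{eq:rho},
\begin{equation}\label{eq:basic}
\|\na u\|_{\Ld^2_T\Ld^2}^2\leq\E_0,\qquad\|F\|_{\Ld^2_T\Ld^2}^2\lesssim_0\E_0.
\end{equation}
We start with the usual $\Hs^1$ estimate. Test \eqref{eq:ns} against $-\Delta u$, and use Agmon's inequality $\|u\|_\infty^2\lesssim\|\na u\|_2\|\Delta u\|_2$ together with Young's inequality. For a universal constant $C_1$,
\[
\frac{\dd}{\dd t}\|\na u\|_2^2+\|\Delta u\|_2^2\leq C_1\|F\|_2^2+C_1\|\na u\|_2^6.
\]
As long as $\|\na u\|_2\leq2N$, we deduce from \eqref{eq:basic} and \eqref{eq:small} that
\[
\|\na u(t)\|_2^2+\int_0^t\|\Delta u\|_2^2\,\dd s\leq N^2+C_1\|F\|_{\Ld^2_T\Ld^2}^2+16C_1N^4\E_0\leq2N^2.
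\]
By continuity of $\|\na u\|_2$, this bound holds on the whole of $[0,T]$. Using Agmon's inequality again, we get
\begin{equation}\label{eq:uinf}
\|\na u\|_{\Ld^2(0,T;\Hs^1)}\lesssim_01,\qquad\|u\|_{\Ld^2_T\Ld^\infty}^2\lesssim\|\na u\|_{\Ld^2_T\Ld^2}\|\Delta u\|_{\Ld^2_T\Ld^2}\lesssim_0\E_0^{1/2}.
\end{equation}

For the Brinkman force, the crude bound $|F|\leq m_1f+\rho_f|u|$ is sufficient. Indeed, Corollary~\ref{coro:rho} yields
\[
\|F(t)\|_\infty\lesssim_0e^{-t}+\int_0^te^{s-t}\|u(s)\|_\infty\,\dd s+\|u(t)\|_\infty,
\]
so that $\|F\|_{\Ld^2_T\Ld^\infty}\lesssim_01$ by \eqref{eq:uinf}. Interpolation with \eqref{eq:basic} gives $\|F\|_{\Ld^2_T(\Ld^2\cap\Ld^4)}\lesssim_0\E_0^{1/4}$.

Lastly, $\|u_0\|_4\lesssim\|u_0\|_2^{1/4}\|\na u_0\|_2^{3/4}$, whence $\|u_0\|_{\Ld^2\cap\Ld^4}\lesssim_0\E_0^{1/8}$. All three terms in \eqref{eq:lip} are now estimated, and $\Lambda(T)\lesssim_0\E_0^{1/8}$. By \eqref{eq:small}, this is at most $1/10$.
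\end{proof}

\subsection{End of the proof of Theorem~\ref{thm}}

The function $\Lambda$ is continuous on $[0,T^\star)$ and vanishes at $0$. By Proposition~\ref{propo:boot}, it takes no value in $(1/10,1/5]$. Hence $\Lambda\leq1/10$ on $[0,T^\star)$. The same proposition then gives $\|\na u(t)\|_2\leq2N$ for all $t<T^\star$, so $T^\star=+\infty$ by Theorem~\ref{thm:leray}.

Corollary~\ref{coro:rho} now applies for every $T$ and proves \eqref{eq:mainrho}. Set $R:=1+2\|f_0\|_{\Ld^1_v\Ld^\infty_x}\lesssim_01$. After a last increase of $C$ and $m$, condition \eqref{eq:small} implies $C_0R\,\E_0\leq1$, and \eqref{eq:maindecay} follows from Theorem~\ref{thm:cond}. \qed

\end{document}
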